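\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\nnR}{\mathbb{R}_{\geq 0}}
\newcommand{\vo}{\mathbf{o}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\vone}{\mathbf{1}}
\newcommand{\inner}[2]{\langle #1, #2\rangle}
\DeclareMathOperator{\Poly}{Poly}

\title{Constrained Submodular Maximization via Multiplicative Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buchbinder and Feldman proved that a non-negative DR-submodular function can be maximized over a meta-solvable down-closed convex body to within a factor of $0.401$, up to an additive error that depends on the smoothness of the function. We give a short, self-contained proof of their theorem. It starts from an inequality of Aggarwal and Lu, who obtained the ratio $4/9$ by passing this inequality to an online learning algorithm. We show that the learning machinery can be removed. The inequality supplies an affine function that is non-negative on the cube, and a cut made with such a function lowers the maximum of $\prod_i x_i(1-x_i)$ over the remaining region by a constant factor. Consequently, $O(n)$ cuts suffice in dimension $n$. The proof uses no regret bound, no rescaling of the instance and no bound on the gradient. The algorithm is deterministic, has no additive error, and evaluates the objective $O(n^2)$ times.
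\end{abstract}

\section{Introduction}\label{sec:introduction}

Many problems about cuts, coverage and facility location ask for a feasible set on which a non-negative submodular function is as large as possible. The standard general approach to them, due to C\u{a}linescu et al.~\cite{CCPV11}, first maximizes the multilinear extension of the function over a convex relaxation $P$, and then rounds the fractional solution. For matroid constraints the rounding loses nothing, so the approximation ratio is decided by the first step. Multilinear extensions belong to the class of DR-submodular functions~\cite{BMBK17}, and this step is now usually studied for the whole class.

For non-monotone objectives and down-closed $P$, the ratio rose from $0.325$~\cite{CVZ14} through $1/e$~\cite{FNS11}, $0.372$~\cite{EN16} and $0.385$~\cite{BF19} to the $0.401$ of Buchbinder and Feldman~\cite{BF24}. The last proof has many parts: a series bound for DR-submodular functions, a two-phase continuous greedy whose directions are local maxima, an unbalanced double greedy, a recursion over all the directions, the guessing of three values, and a numerical choice of parameters.

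Recently, Aggarwal and Lu~\cite{AL26a} obtained the ratio $4/9$ by a much shorter argument based on online learning. With a more involved analysis, Aggarwal and Du~\cite{AD26} reached $2\sqrt{3}-3\approx 0.464$. A combination of~\cite{AL26a} with the series bound of~\cite{BF24} gives $0.4013$ using only queries inside $P$~\cite{AL26b}. The hardness bound of $0.478$~\cite{OV11} has also been improved, to $8/17$ in~\cite{FK26} and to about $0.4704$ in~\cite{AL26a}.

\subsection{Our Contribution}

We give a simpler proof of the main theorem of~\cite{BF24}, stated next. Its terms are defined in Section~\ref{sec:preliminaries}.

\begin{theorem}[Buchbinder and Feldman~\cite{BF24}]\label{thm:bf}
Let $F\colon[0,1]^n\to\nnR$ be $L$-smooth and DR-submodular, and let $P\subseteq[0,1]^n$ be a meta-solvable down-closed convex body of diameter $D$. For every $\delta\in(0,1)$, one can find in $\Poly(n,\delta^{-1})$ time a vector $\vy\in P$ with $F(\vy)\geq 0.401\cdot\max_{\vx\in P}F(\vx)-O(\delta D^2L)$.
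\end{theorem}

Our argument does not use smoothness, and it establishes the following stronger statement.

\begin{theorem}\label{thm:main}
Let $F\colon[0,1]^n\to\nnR$ be differentiable and DR-submodular, and let $P\subseteq[0,1]^n$ be a meta-solvable down-closed convex body. For every $\eps\in(0,1/2]$, a deterministic algorithm finds in $\Poly(n,\eps^{-1})$ time a vector $\vy\in P$ with
\[
  F(\vy)\geq\frac49\cdot\frac{1-\eps}{1+\eps}\cdot\max_{\vx\in P}F(\vx)\enspace.
\]
The algorithm accesses $F$ only through $O(n^2\eps^{-2}\log\eps^{-1})$ evaluations.
\end{theorem}

Theorem~\ref{thm:bf} follows by setting $\eps=1/20$, which makes the ratio $76/189>0.402$.

The shortest earlier route to Theorem~\ref{thm:bf} known to us has two parts. The first is an inequality of Aggarwal and Lu~\cite[Lemma~4.1]{AL26a}. The second turns this inequality into an algorithm, through a reduction to online linear optimization~\cite{PA24}, a regret theorem, and an online-to-batch conversion. The learner of~\cite{AL26a} needs projections onto $P$, and its error grows with the size of the gradient, whereas Theorem~\ref{thm:bf} provides neither a projection oracle nor a gradient bound. Aggarwal and Du~\cite{AD26} deal with these two issues by using the online Frank-Wolfe algorithm~\cite{HK12} and by contracting the objective toward an interior point.

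We keep the first part. It appears below as Lemma~\ref{lem:bound}, with a full proof, and we claim no novelty for it or for the constant $4/9$. Our contribution is to replace the whole second part with one elementary potential argument (Section~\ref{sec:algorithm}), in which neither issue arises.

\subsection{Techniques and Paper Structure}

Let $\vo$ be an optimal solution. We read the inequality of Aggarwal and Lu as follows: for $\vx\in P$ there are a feasible vector $\vy$ and an affine function $\ell\geq F$ with $\ell(\vx)\leq\frac94F(\vy)$. If $\vy$ is a poor solution, then $\ell$ is larger at $\vo$ than at $\vx$ by a constant factor. Thus, we may add the constraint $\ell(\vz)\geq(1+\eps)\cdot\ell(\vx)$ to $P$ and try again. Meta-solvability is exactly the ability to keep optimizing after such cuts.

It remains to choose $\vx$ so that few cuts are needed. Our observation is that $\ell$, being an upper bound on $F$, is non-negative on the cube. It is therefore a non-negative combination of the $2n$ quantities $z_i$ and $1-z_i$. At every point that survives the cut, one of these quantities must exceed its value at $\vx$ by a factor of at least $1+\eps$, no matter how large the coefficients of $\ell$ are. We choose $\vx$ to maximize the product of the $2n$ quantities, and then each cut lowers the maximum product by a constant factor. Until a good $\vy$ appears, however, a point near $\vo$ survives whose product is at least $\eps^{2n}$ times the initial one. Hence, for constant $\eps$, a good $\vy$ appears within $O(n)$ iterations.

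The ingredients of this argument have precedents. Either accepting a point or cutting it off is the round-or-cut method~\cite{CFLP00}, which Buchbinder, Naor and Wajc~\cite{BNW25} adapted to monotone submodular maximization. Optimizing one fixed regularizer over all the cuts found so far is familiar from level methods~\cite{BN05} and from boosting~\cite{WLR06}. The use of non-negativity in place of a gradient bound is familiar from universal portfolios~\cite{Cov91}. Our point near $\vo$ plays the role of the contraction in~\cite{AD26}, but it occurs only in the analysis.

Section~\ref{sec:preliminaries} fixes the notation, Section~\ref{sec:algorithm} presents and analyzes the algorithm, and Section~\ref{sec:bound} constructs $\ell$. Appendix~\ref{app:center} gives the standard routine that approximately maximizes the product.

\section{Preliminaries}\label{sec:preliminaries}

\paragraph{Vector operations:}
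We write $[n]=\{1,\dots,n\}$, and denote the constant vectors by $\vzero$ and $\vone$. Vectors are compared coordinate-wise. For $\vz\in[0,1]^n$, let
\[
  \bar{\vz}\triangleq(z_1,\dots,z_n,1-z_1,\dots,1-z_n)\in[0,1]^{2n}\enspace.
\]
The map $\vz\mapsto\bar{\vz}$ is affine. For $\vz\in(0,1)^n$, we define the potential $\Phi(\vz)\triangleq\sum_{j=1}^{2n}\ln\bar z_j$.

\paragraph{The objective function:}
A differentiable function $F\colon[0,1]^n\to\mathbb{R}$ is \emph{DR-submodular} if $\vx\leq\vy$ implies $\nabla F(\vx)\geq\nabla F(\vy)$. This is the usual differential form of diminishing returns (see~\cite{BMBK17,BF24}), and it implies that $F$ is concave in each coordinate separately. The function is \emph{$L$-smooth} if its gradient is $L$-Lipschitz in the Euclidean norm.

\paragraph{Problem definition:}
We maximize a non-negative DR-submodular function $F$, which can be evaluated on $[0,1]^n$, over a non-empty compact convex set $P\subseteq[0,1]^n$. The set $P$ is \emph{down-closed}: if $\vx\in P$ and $\vzero\leq\vy\leq\vx$, then $\vy\in P$. It is also \emph{meta-solvable}: given a polytope $Q$ described by polynomially many linear inequalities, one can efficiently maximize a linear function over $P\cap Q$, or learn that this set is empty. As in~\cite{BF24}, these operations and arithmetic are treated as exact.

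Fix an optimal solution $\vo\in P$. We assume $F(\vo)>0$, as otherwise every feasible output is optimal. We also assume that $P$ meets $(0,1)^n$. To arrange this, maximize each coordinate over $P$ and discard the coordinates whose maximum is $0$ (if none remains, output $\vzero$). Half the average of the maximizers then belongs to $P\cap(0,1)^n$.

\subsection{Previous Algorithmic Components}

An \emph{$\eta$-center} of a convex set $K\subseteq[0,1]^n$ is a vector $\vx\in K\cap(0,1)^n$ such that
\begin{equation}\label{eq:center}
  \sum_{j=1}^{2n}\left(\frac{\bar z_j}{\bar x_j}-1\right)\leq\eta
  \qquad\forall\;\vz\in K\enspace.
\end{equation}
The left side equals $\inner{\nabla\Phi(\vx)}{\vz-\vx}$, so this is the approximate first-order condition for maximizing the concave function $\Phi$ over $K$. Our only subroutine is the Frank-Wolfe method~\cite{FW56} for finding such a vector. Its guarantee is proved in Appendix~\ref{app:center}.

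\begin{lemma}\label{lem:center}
Let $K\subseteq[0,1]^n$ be compact and convex, and let $\eta\in(0,1]$. With $\Poly(n,\eta^{-1})$ arithmetic operations and linear optimizations over $K$, one can either find an $\eta$-center of $K$ or determine that $K\cap(0,1)^n=\varnothing$.
\end{lemma}

\section{Our Algorithm}\label{sec:algorithm}

Submodularity enters only through the next lemma, which is proved in Section~\ref{sec:bound}.

\begin{lemma}[Aggarwal and Lu~\cite{AL26a}, restated]\label{lem:bound}
Let $\vx\in(0,1)^n$, and define $\vy$ by $y_i=x_i/(1+x_i)$. From $2n+1$ values of $F$, one can compute in polynomial time an affine function $\ell$ such that
\[
  \ell(\vz)\geq F(\vz)\quad\forall\;\vz\in[0,1]^n
  \qquad\text{and}\qquad
  \ell(\vx)\leq\tfrac94\cdot F(\vy)\enspace.
\]
\end{lemma}

Algorithm~\ref{alg:main} repeatedly applies this lemma at a center of the current region, and uses the resulting function to cut the region.

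\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\texttt{Center and Cut}$(F,P,\eps)$}\label{alg:main}
Let $K_1\gets P$ and $T\gets 1+\lfloor 16n\eps^{-2}\ln\eps^{-1}\rfloor$.\;
\For{$t=1$ \KwTo $T$}{
  Find an $(\eps^2/8)$-center $\vx(t)$ of $K_t$ by Lemma~\ref{lem:center} (if $K_t\cap(0,1)^n=\varnothing$, exit the loop).\;
  Let $\vy(t)$ and $\ell_t$ be the vector and the function given by Lemma~\ref{lem:bound} for $\vx(t)$.\;
  Let $K_{t+1}\gets\{\vz\in K_t\mid\ell_t(\vz)\geq(1+\eps)\cdot\ell_t(\vx(t))\}$.\;
}
\Return the vector $\vy(t)$ with the largest value of $F$.\;
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:main}}

Each $K_t$ is obtained from $P$ by adding $t-1$ explicit linear constraints, so meta-solvability allows us to apply Lemma~\ref{lem:center} to it. Thus, the algorithm runs in $\Poly(n,\eps^{-1})$ time and evaluates $F$ at $O(nT)$ points. It completes the first iteration because $P$ meets $(0,1)^n$. Its output is feasible because $\vzero\leq\vy(t)\leq\vx(t)\in P$.

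To bound the value of the output, we first show that every cut lowers the potential.

\begin{lemma}\label{lem:progress}
If iteration $t$ is completed, then $\Phi(\vz)\leq\Phi(\vx(t))-\eps^2/8$ for every $\vz\in K_{t+1}\cap(0,1)^n$.
\end{lemma}
\begin{proof}
Let $g_1,\dots,g_n$ be the linear coefficients of $\ell_t$, and let $c$ be its minimum over the cube. Then $c\geq0$ since $\ell_t\geq F\geq0$, and we have the identity
\[
  \ell_t(\vz)=cz_1+c(1-z_1)+\sum_{i\colon g_i\geq0}g_iz_i+\sum_{i\colon g_i<0}|g_i|(1-z_i)\enspace.
\]
In other words, $\ell_t(\vz)=\inner{\vw}{\bar{\vz}}$ for a fixed vector $\vw\geq\vzero$. This vector is non-zero since $\ell_t(\vo)\geq F(\vo)>0$.

Write $\vx=\vx(t)$, and fix $\vz\in K_{t+1}\cap(0,1)^n$. The cut states that $\inner{\vw}{\bar{\vz}-(1+\eps)\bar{\vx}}\geq0$, so one of the ratios $r_j=\bar z_j/\bar x_j$ is at least $1+\eps$. The expression $r-1-\ln r$ is non-negative for all $r>0$, and for $r\geq1+\eps$ it is at least $\int_0^\eps\frac{s}{1+s}\,ds\geq\eps^2/4$. Hence,
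\[
  \Phi(\vz)-\Phi(\vx)=\sum_{j=1}^{2n}\ln r_j
  \leq\sum_{j=1}^{2n}(r_j-1)-\frac{\eps^2}{4}
  \leq-\frac{\eps^2}{8}\enspace,
\]
where the last step applies Inequality~\eqref{eq:center} to $\vz\in K_t$.
\end{proof}

Suppose now that every vector $\vy(t)$ computed by the algorithm has $F(\vy(t))<\frac49\cdot\frac{1-\eps}{1+\eps}\cdot F(\vo)$. Consider the vector
\[
  \vp\triangleq(1-\eps)\cdot\vo+\eps\cdot\vx(1)\in P\cap(0,1)^n\enspace.
\]
Since $\ell_t$ is affine and $\ell_t\geq F\geq0$, in every completed iteration we have
\[
  \ell_t(\vp)\geq(1-\eps)\cdot F(\vo)
  >(1+\eps)\cdot\tfrac94\cdot F(\vy(t))
  \geq(1+\eps)\cdot\ell_t(\vx(t))\enspace.
\]
Thus, $\vp$ survives every cut. In particular, all $T$ iterations are completed and $\vp\in K_{T+1}$. Applying Lemma~\ref{lem:progress} in turn to $\vx(2),\dots,\vx(T)$ and $\vp$ gives
\[
  \Phi(\vp)\leq\Phi(\vx(1))-T\eps^2/8<\Phi(\vx(1))-2n\ln\eps^{-1}\enspace.
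\]
On the other hand, $\bar{\vp}\geq\eps\cdot\bar{\vx}(1)$, and so $\Phi(\vp)\geq\Phi(\vx(1))-2n\ln\eps^{-1}$. This contradiction proves Theorem~\ref{thm:main}.

\section{An Affine Bound for DR-Submodular Functions}\label{sec:bound}

The following argument is that of~\cite[Lemma~4.1]{AL26a}, with one tangent inequality in place of their averaged derivatives. Like the analysis of double greedy~\cite{BFNS15}, it moves $\vzero$, $\vone$ and an arbitrary vector to a common destination, one coordinate at a time.

\begin{proof}[Proof of Lemma~\ref{lem:bound}]
Let $\mu_i=x_i(1-x_i)$, and number the coordinates so that $\mu_1\leq\dots\leq\mu_n$. For $\vz\in[0,1]^n$ and $0\leq i\leq n$, let
\[
  \vz^{(i)}\triangleq(y_1,\dots,y_i,z_{i+1},\dots,z_n)\enspace.
\]
Thus, $\vz^{(0)}=\vz$ and $\vz^{(n)}=\vy$. Put $a_i=F(\vzero^{(i)})-F(\vzero^{(i-1)})$ and $b_i=F(\vone^{(i)})-F(\vone^{(i-1)})$, and define
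\[
  \ell(\vz)\triangleq F(\vy)+\sum_{i=1}^n\left[\frac{z_i}{x_i}\cdot a_i+x_i(1-z_i)\cdot b_i\right]\enspace.
\]
This function is affine and is determined by $2n+1$ values of $F$.

We first prove $\ell\geq F$. Since $F$ is concave in coordinate $i$, every $\vz\in[0,1]^n$ obeys
\begin{equation}\label{eq:tangent}
  F(\vz^{(i-1)})-F(\vz^{(i)})\leq(z_i-y_i)\cdot\partial_iF(\vz^{(i)})\enspace.
\end{equation}
Moreover,
\[
  -\frac{b_i}{1-y_i}\leq\partial_iF(\vone^{(i)})\leq\partial_iF(\vz^{(i)})\leq\partial_iF(\vzero^{(i)})\leq\frac{a_i}{y_i}\enspace,
\]
where the outer inequalities are the cases $\vz=\vone$ and $\vz=\vzero$ of~\eqref{eq:tangent}, and the inner ones hold by DR-submodularity. Now write $z_i-y_i=z_i(1-y_i)-y_i(1-z_i)$ in~\eqref{eq:tangent}. Using the upper bound on the derivative for the first term and the lower bound for the second, we get
\[
  F(\vz^{(i-1)})-F(\vz^{(i)})
  \leq z_i(1-y_i)\cdot\frac{a_i}{y_i}+y_i(1-z_i)\cdot\frac{b_i}{1-y_i}
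  =\frac{z_i}{x_i}\cdot a_i+x_i(1-z_i)\cdot b_i\enspace,
\]
because $y_i/(1-y_i)=x_i$. Summing over $i\in[n]$ yields $F(\vz)\leq\ell(\vz)$.

It remains to bound $\ell(\vx)=F(\vy)+\sum_ia_i+\sum_i\mu_ib_i$. The first sum equals $F(\vy)-F(\vzero)\leq F(\vy)$. For the second, set $\mu_0=0$. Since $\mu_{i-1}\leq\mu_i$ and $F$ is non-negative,
\[
  \sum_{i=1}^n\mu_ib_i
  \leq\sum_{i=1}^n\left[\mu_i\cdot F(\vone^{(i)})-\mu_{i-1}\cdot F(\vone^{(i-1)})\right]
  =\mu_n\cdot F(\vy)\leq\tfrac14\cdot F(\vy)\enspace.
\]
Hence, $\ell(\vx)\leq(1+1+\frac14)\cdot F(\vy)$.
\end{proof}

\section{Concluding Remarks}

Section~\ref{sec:algorithm} uses nothing about $\vy$ and $\ell$ beyond the feasibility of $\vy$ and the two inequalities of Lemma~\ref{lem:bound}. Therefore, any efficiently computable pair satisfying them with a constant $C$ in place of $9/4$ yields the ratio $\frac1C\cdot\frac{1-\eps}{1+\eps}$ with the same number of cuts.

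Our algorithm makes full use of two assumptions of Theorem~\ref{thm:bf}. It optimizes over $P$ with added constraints, while the algorithm of~\cite{AD26} needs linear optimization only over $P$ itself. Also, like the algorithms of~\cite{AD26,AL26a}, it evaluates $F$ at points of the cube that may lie outside $P$. Aggarwal and Lu~\cite{AL26b} ask whether $4/9$ is attainable when every query must be feasible, and our proof does not address this question.

\appendix
\section{Frank-Wolfe Variant}\label{app:center}

The analysis below is the standard one for logarithmic objectives; compare Khachiyan~\cite{Kha96}.

\begin{proof}[Proof of Lemma~\ref{lem:center}]
Let $m=2n$. One linear optimization detects whether $K$ is empty. If it is not, find for each $j\in[m]$ a vector $\vz\in K$ maximizing $\bar z_j$, and let $\vx$ be the average of these $m$ vectors. Then $\bar{\vz}\leq m\cdot\bar{\vx}$ for all $\vz\in K$. If some $\bar x_j$ is zero, this shows that $K\cap(0,1)^n=\varnothing$. Otherwise, $\vx\in K\cap(0,1)^n$, and $\Phi$ is at most $\Phi(\vx)+m\ln m$ throughout this set.

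Now repeat the following step. Find $\vv\in K$ maximizing $S=\sum_{j=1}^m r_j$, where $r_j=\bar v_j/\bar x_j$. This is a linear optimization, since $S$ is affine in $\vv$. If $S\leq m+\eta$, return $\vx$, which is an $\eta$-center. Otherwise, replace $\vx$ with $(1-\gamma)\vx+\gamma\vv$, where $\gamma=(S-m)/(2S^2)\in(0,1/2)$. The new vector is again in $K\cap(0,1)^n$.

We have $\ln(1+s)\geq s-s^2$ for $s\geq-1/2$. Also, $\sum_j(r_j-1)^2=\sum_jr_j^2-2S+m\leq S^2$, because the $r_j$ are non-negative and $S>m$. Therefore, each replacement increases $\Phi$ by
\[
  \sum_{j=1}^m\ln\bigl(1+\gamma(r_j-1)\bigr)
  \geq\gamma(S-m)-\gamma^2S^2
  =\frac14\left(1-\frac mS\right)^2
  \geq\frac14\left(\frac{\eta}{m+\eta}\right)^2
  \geq\frac{\eta^2}{16m^2}\enspace.
\]
The total increase is at most $m\ln m$, so there are at most $16m^3\eta^{-2}\ln m$ replacements.
\end{proof}

\end{document}
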